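\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\calN}{\mathcal{N}}

\begin{document}
\title{A Nodal Transition in Sparse Erd\H{o}s--R\'enyi Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\sim G(n,d/n)$. We prove that for $d_0\le d\le(\frac1{\log4-1}-\varepsilon)\log n$, with high probability the most negative adjacency eigenvector of $G$ has $n/d^{\Theta(1)}$ nodal domains. This answers a question of Eldan, Huang, and Rudelson. For $d=b\log n$, we show that every eigenvector with eigenvalue below $-(2+\alpha)\sqrt d$ has at least $n/\mathrm{polylog}(n)$ nodal domains, while every bulk eigenvector with eigenvalue away from zero has at most $n^{1-c}$.
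\end{abstract}

\section{Introduction}
A Laplace eigenfunction on a manifold cuts it into regions of constant sign, and the number of these regions is a classical measure of how much the eigenfunction oscillates. On a graph $G=(V,E)$ one counts the following.

\begin{definition}[Nodal domains]
A \emph{nodal domain} of $f:V\to\mathbb R$ is a connected component of the subgraph induced by $\{f>0\}$ or by $\{f<0\}$. We call $v$ a \emph{singleton nodal domain} if $f(v)\ne0$ and $f(v)f(w)<0$ for all neighbors $w$ of $v$.
\end{definition}

These are often called strong nodal domains. A singleton in our sense is also a weak nodal domain, so our lower bounds hold under either convention.

Dekel, Lee, and Linial \cite{DLL} asked how many nodal domains the eigenvectors of a random graph have. For dense $G(n,p)$, every non-leading adjacency eigenvector has exactly two \cite{AB}. Eldan, H.~Huang, and Rudelson asked whether the most negative eigenvector of a \emph{sparse} $G(n,p)$ has more than two; the question is recorded in \cite{GMMS}. We show that it has nearly as many as there are vertices, and that the same holds at all energies below the bulk of the spectrum.

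\begin{theorem}\label{thm:many}
For every $\alpha>0$ there is a $d_0$ such that the following holds with high probability for $G\sim G(n,d/n)$ with $d_0\le d\le3\log n$. Every adjacency eigenvector with eigenvalue $\lambda\le-(2+\alpha)\sqrt d$ either has at least $n/d^{1000}$ singleton nodal domains, or is a sum of eigenvectors each supported on at most $6\log n/d$ vertices. If $d\ge2\sqrt{\log n}$, the first alternative always holds.
\end{theorem}

For constant $d$ the second alternative is needed, because $G$ has large stars as components. It does not occur at the bottom of the spectrum. Put $b_*=1/(\log4-1)\approx2.59$.

\begin{theorem}\label{thm:least}
There is an absolute constant $d_0$ such that for fixed $\varepsilon>0$ and $d_0\le d\le(b_*-\varepsilon)\log n$, with high probability every eigenvector of the least adjacency eigenvalue of $G(n,d/n)$ has at least $n/d^{1000}$ and at most $4n\log d/d$ nodal domains.
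\end{theorem}

In particular the count is linear in $n$ when $d$ is a large constant. Our last result shows that the threshold $-2\sqrt d$ in Theorem~\ref{thm:many} cannot be moved, and that there is no counterpart at the positive end of the spectrum.

\begin{theorem}\label{thm:few}
Fix $b>0$ and $0<\alpha<1$, and let $d=b\log n$. There is a $c>0$ such that with high probability, every adjacency eigenvector of $G(n,d/n)$ with
\[\alpha\sqrt d\le|\lambda|\le(2-\alpha)\sqrt d\qquad\text{or}\qquad\lambda\ge(2+\alpha)\sqrt d\]
has at most $n^{1-c}$ nodal domains. If $b>1$, the restriction $|\lambda|\ge\alpha\sqrt d$ may be dropped.
\end{theorem}

For $b<b_*$ there are eigenvalues on both sides of $-2\sqrt d$, and the nodal count drops by a power of $n$ as $\lambda$ crosses this point. We have not optimized the exponents. We do not treat the windows of width $o(\sqrt d)$ around $\pm2\sqrt d$, where the least eigenvalue lies when $b>b_*$.

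\subsection{History and Related Work}
\noindent\emph{Random Graphs.} The bound of $O(1)$ nodal domains for constant $p$ is due to \cite{DLL}. Arora and Bhaskara \cite{AB} obtained exactly two for $p\ge n^{-c}$, and H.~Huang and Rudelson \cite{HR} studied the sizes of these two domains. The closest lower bound to ours is that of Ganguly, McKenzie, Mohanty, and Srivastava \cite{GMMS}, who found $n/\mathrm{polylog}(n)$ singleton domains near the negative spectral edge of a random \emph{regular} graph of fixed degree. Like them, we locate singletons using the near-acyclicity of small vertex sets. Their proof also needs an $\ell_\infty$ delocalization bound, which fails for the eigenvectors in Theorem~\ref{thm:many}.

\medskip\noindent\emph{Random Matrix Theory.} Alt, Ducatez, and Knowles showed that at $d=b\log n$ eigenvalues leave the bulk when $b<b_*$ \cite{ADKb}. They also showed that the eigenvectors outside the bulk concentrate near vertices of high degree, while those inside are delocalized \cite{ADKa,ADKc}. Localization around a single vertex is known near the ends of the spectrum \cite{ADKd,ADKe}, including at constant degree by work of Hiesmayr and McKenzie \cite{HM}. These approximations already indicate that signs alternate close to a localization center. Theorem~\ref{thm:many} determines signs at a $d^{-1000}$ fraction of all vertices, however many centers there are.

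For Theorem~\ref{thm:few} we prove Gaussian tail bounds for the entries of every bulk eigenvector (Proposition~\ref{prop:tails}). Henheik and Knowles \cite{HK} obtained optimal sup-norm bounds for $d\gtrsim\log^2n$. Bourgade, Cipolloni, Henheik, J.~Huang, and Knowles \cite{BCHHK} bounded the mass on large entries for any $d\to\infty$, on average over bulk eigenvectors. Our union bounds over a deleted vertex set, whose outgoing edges supply independent randomness, follow the pattern of \cite{DLL,RV}.

\medskip\noindent\emph{Mathematical Physics.} Blum, Gnutzmann, and Smilansky \cite{BGS} proposed nodal counts as a criterion for quantum chaos. Theorems~\ref{thm:many} and~\ref{thm:few} show that the count detects the delocalization transition of \cite{ADKa} at $-2\sqrt d$.

\subsection{The case of a tree}
The reason for the threshold is already visible without any randomness.

\begin{prop}\label{prop:tree}
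Consider a finite rooted tree in which non-root vertices have at most $q\ge1$ children. Suppose that $f$ is nonzero at the root and satisfies the eigenvalue equation with $\lambda\le-2\sqrt q$ at all other vertices. Then every vertex is a singleton nodal domain.
\end{prop}
\begin{proof}
Working up from the leaves, set $t_x=1/(|\lambda|-\sum_yt_y)$, with the sum over the children of $x$. Induction gives $0<t_x\le q^{-1/2}$ and $f(x)=-t_xf(\mathrm{parent}(x))$.
\end{proof}

In $G(n,d/n)$ the branches do not end in leaves, and each of them receives contributions from the rest of the graph. Our task is to show that most of these contributions are too small to change a sign.

\subsection{Proof outline and organization}
Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:large} we use the $n/d^{1000}$ largest entries of $f$ as roots. Beyond their neighbors, $f$ is a bounded resolvent applied to a source with few parameters, and the next layer of vertices is a random sample on which that source has little effect. Section~\ref{sec:small} deals with eigenvectors having too few nonzero entries for this argument, and Section~\ref{sec:many} proves Theorems~\ref{thm:many} and~\ref{thm:least}. Section~\ref{sec:tails} contains the tail bound in the bulk. In Section~\ref{sec:few} we deduce that the neighborhood of a suitable vertex set of size $n^{1-c}$ must contain many entries of each sign, which yields Theorem~\ref{thm:few}.

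\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and basic definitions}
Throughout, $p=d/n$, $G\sim G(n,p)$, and $A$ is its adjacency matrix. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$. We assume that $d\le\log^2n$, that $d$ exceeds a sufficiently large constant depending on $\alpha$, and that $n$ is large. We write $A_{XY}$ for a submatrix, $A_X=A_{XX}$, and $f_X$ for a restriction. The numbers of edges inside $X$ and between disjoint sets $X,Y$ are $e(X)$ and $e(X,Y)$. Norms without subscripts are Euclidean or operator norms.

\subsection{Graph theory}
\begin{lemma}\label{lem:sparse}
Fix $0<\epsilon<1$. For $d\ge d_0(\epsilon)$, with high probability:
\begin{enumerate}
\item[(i)] $e(Y)\le1.01|Y|$ whenever $|Y|\le n/d^{200}$;
\item[(ii)] every set of $k=\lceil n/d^{1000}\rceil$ vertices has degree sum between $(1-\epsilon)dk$ and $(1+\epsilon)dk$.
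\end{enumerate}
\end{lemma}
\begin{proof}
The probability that (i) fails at size $m$ is at most
\[(en/m)^m(edm/n)^{1.01m}=\big(e^{2.01}d^{1.01}(m/n)^{0.01}\big)^m.\]
The base is at most $1/2$, and it is $o(1)$ for $m\le\sqrt n$, so the sum over $m$ tends to zero. For (ii), compare the Chernoff bound $e^{-\Omega(\epsilon^2dk)}$ with $\binom nk\le(ed^{1000})^k$.
\end{proof}

The next estimate is a standard consequence of the nonbacktracking method of Benaych-Georges, Bordenave, and Knowles \cite{BBK}; see also \cite{ADKb}.

\begin{lemma}\label{lem:hubs}
For each $\alpha>0$ there is an $\epsilon\in(0,0.01)$ such that with high probability, every set $W$ of vertices of degree at most $(1+\epsilon)d$ satisfies $\|(A-\E A)_W\|\le(2+\alpha/4)\sqrt d$. In particular $A_W\succeq-(2+\alpha/2)\sqrt d$.
\end{lemma}
\begin{proof}
Let $Y=\pm(A-\E A)/\sqrt d$, and let $B$ be its nonbacktracking matrix. By \cite[Theorem 2.5]{BBK}, the spectral radius of $B$ is less than $1+\epsilon$ except with probability $Cn^{3-c\sqrt d\log(1+\epsilon)}=o(1)$, where $C,c$ are universal. By \cite[Lemma 4.1]{BBK}, a real $t>1$ is an eigenvalue of $B$ exactly when the matrix with entries
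\[\delta_{xy}\Big(1+\sum_z\frac{Y_{xz}^2}{t^2-Y_{xz}^2}\Big)-\frac{tY_{xy}}{t^2-Y_{xy}^2}\]
is singular. This matrix tends to $I$ as $t\to\infty$, so it is positive definite at $t=1+\epsilon$. Restrict it to $W$, where $|Y_{xy}|\le d^{-1/2}$ and $\sum_zY_{xz}^2\le1+2\epsilon$. Replacing the last term by $Y_{xy}/t$ changes the matrix by $O(d^{-1/2})$ in norm, by the row sum bound. Hence $Y_W\preceq2+O(\epsilon+d^{-1/2})$. Finally, $\E A\succeq-p$.
\end{proof}

\subsection{The local law}
Here $d=b\log n$ and $H=A/\sqrt d$. Let $\mathcal I=\{E:\alpha\le|E|\le2-\alpha\}$, or $\mathcal I=[-2+\alpha,2-\alpha]$ if $b>1$. For $z=E+i\eta$, put $\Gamma=(H-z)^{-1}$ and $\Gamma^W=(H_W-z)^{-1}$.

\begin{theorem}\label{thm:local}
There is a $C_0=C_0(b,\alpha)\ge1$ such that for each fixed $\kappa>0$, with high probability
\[\max_x|\Gamma_{xx}|\le C_0,\qquad\im\operatorname{tr}\Gamma\ge n/C_0\qquad(E\in\mathcal I,\ n^{-1+\kappa}\le\eta\le1).\]
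Moreover $\|A-p\one\one^\top\|\le C_0\sqrt d$, and all degrees are at most $C_0d$.
\end{theorem}

The resolvent bounds follow from \cite[Theorem 4.2]{ADKa}, and from \cite[Theorem 3.1]{ADKc} near zero when $b>1$. Those theorems give $\Gamma_{xx}=-(z+\beta_xm(z))^{-1}+o(1)$ and $n^{-1}\operatorname{tr}\Gamma=m(z)+o(1)$, where $m$ is the Stieltjes transform of the semicircle law and $\beta_x=\deg(x)/d+o(1)$. For the norm bound see \cite{BBK}; the degree bound is Chernoff's inequality.

\begin{corollary}\label{cor:minor}
There is a $c_0\in(0,1)$ such that on the event of Theorem~\ref{thm:local} with $\kappa\le1/2$ the following holds. If $E\in\mathcal I$, $n^{-1/2}\le\eta\le1$, and $W=V\setminus Z$ with $|Z|\le c_0\eta n$, then
\begin{equation}\label{eq:minor}
\#\{x\in W:\im\Gamma^W_{xx}\ge c_0\}\ge c_0n,\qquad\sum_{x\in W}|\Gamma^W_{xx}|\le n/c_0.
\end{equation}
\end{corollary}
\begin{proof}
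At least $n/(2C_0^2)$ vertices have $\im\Gamma_{xx}\ge1/(2C_0)$. By the Schur complement formula, $\Gamma_{WW}-\Gamma^W$ has rank at most $|Z|$. Its norm is at most $2/\eta$, so $\sum_{x\in W}|\Gamma_{xx}-\Gamma^W_{xx}|\le2|Z|/\eta\le2c_0n$. Take $c_0$ small.
\end{proof}

\subsection{Random sampling}
The first of our two sampling lemmas uses decoupling by a random partition, a device of Bourgain and Tzafriri \cite{BT}.

\begin{lemma}\label{lem:decouple}
Let $(\xi_x,h_x)_{x\in X}$ be independent pairs in $\{0,1\}\times\mathbb R$ with $\Pr(\xi_x=1)\le\rho$. Let $K$ be a fixed matrix and let $\tau,L,j>0$. Let $\mathcal E$ be the event that for each $J\subseteq X$, at most $L$ indices $x$ have $|\sum_{y\in J}K_{xy}h_y|>\tau/2$. Put
\[N=\#\Big\{x:\xi_x=1,\ \Big|\sum_{y\ne x}K_{xy}h_y\Big|>\tau\Big\}.\]
Then $\Pr(\mathcal E\text{ and }N\ge4j)\le(e\rho L/j)^j$.
\end{lemma}
\begin{proof}
Let $N_J$ count the $x\notin J$ with $\xi_x=1$ and $|\sum_{y\in J}K_{xy}h_y|>\tau/2$, and choose $J$ uniformly. Given $x\notin J$, the sets $J$ and $X\setminus(J\cup\{x\})$ have the same law. So an index counted by $N$ is counted by $N_J$ with probability at least $1/4$, and $N/4\le\E_JN_J$. For fixed $J$ and $t\ge0$, conditioning on the pairs indexed by $J$ gives $\E[\one_{\mathcal E}e^{tN_J}]\le\exp(\rho Le^t)$. By Jensen's inequality the same bound holds for $\E[\one_{\mathcal E}e^{tN/4}]$. We may assume $j>\rho L$. Apply Markov's inequality with $e^t=j/(\rho L)$.
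\end{proof}

The second is a version of the Vapnik--Chervonenkis inequality \cite{VC}.

\begin{lemma}\label{lem:vc}
Let $|X|\le n$ and let $(\xi_x)_{x\in X}$ be independent Bernoulli$(\rho)$ variables. Fix $F:X\to\mathbb R$ and a space $\calN$ of functions on $X$ of dimension at most $D$. For $0<\sigma<1$, the probability that some set $U=\{F+g>0\}$ with $g\in\calN$ satisfies $\sum_{x\in U}(\rho-\xi_x)\ge\sigma\rho n$ is at most $(128/\sigma^2)^De^{-\sigma^2\rho n/16}$.
\end{lemma}
\begin{proof}
These sets form a class of VC dimension at most $D$ \cite{WD}. By Sauer's lemma they cut out at most $\sum_{i\le D}\binom mi\le s^{-D}e^{sm}$ subsets of any $m$ points, for $0<s\le1$. Let $\xi'$ be an independent copy of $\xi$, and let $m$ count the indices where the two differ. On those indices $\xi'_x-\xi_x$ are independent signs. Taking $t=\sigma/8$ and $s=t^2/2$,
\[\E e^{t\sup_U\sum_U(\rho-\xi_x)}\le\E e^{t\sup_U\sum_U(\xi'_x-\xi_x)}\le(2/t^2)^D\,\E e^{t^2m}\le(2/t^2)^De^{4t^2\rho n}.\]
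Markov's inequality finishes the proof.
\end{proof}

\section{Large support implies many nodal domains}\label{sec:large}
In Sections~\ref{sec:large}--\ref{sec:many} we set $k=\lceil n/d^{1000}\rceil$. The goal of this section is the following.

\begin{prop}\label{prop:large}
With high probability, every eigenvector with eigenvalue $\lambda\le-(2+\alpha)\sqrt d$ and at least $k$ nonzero entries has at least $dk/2$ singleton nodal domains.
\end{prop}

For a set $S$ of $2k$ vertices, let $Z$ be the set of vertices outside $S$ with a neighbor in $S$, and let $W=V\setminus(S\cup Z)$. Call $S$ \emph{admissible} if $|Z|\le3dk$, all vertices outside $S$ have degree at most $2d$, and $A_{V\setminus S}\succeq-(2+\alpha/2)\sqrt d$.

Put $\mu_0=(2+\alpha)\sqrt d$ and $\beta=\alpha/(4+2\alpha)$. For admissible $S$ and $\mu\ge\mu_0$ we have
\begin{equation}\label{eq:gap}
A_{V\setminus S}+\mu\succeq\beta\mu.
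\end{equation}
Define $R=(A_W+\mu)^{-1}$ and $K=\mu A_WR$. Since $\|A_W\|\le2d$ and $\partial_\mu K=A_W^2R^2$,
\begin{equation}\label{eq:K}
R=\mu^{-1}I-\mu^{-2}K,\qquad\|K\|\le d^2,\qquad\|\partial_\mu K\|\le d^2.
\end{equation}
These bounds do not depend on $\mu$. This matters at constant degree, where the least eigenvalue is unbounded.

\begin{lemma}\label{lem:noise}
With high probability the following hold for all admissible $S$, all $\mu\in[\mu_0,n]$, and all $u\in[-1,1]^Z$, with $h=A_{WZ}u$.
\begin{enumerate}
\item[(a)] At most $dk/8$ vertices $x\in W$ have a neighbor in $Z$ and satisfy $|\sum_{y\ne x}K_{xy}h_y|>1/2$.
\item[(b)] At most $dk/40$ vertices of $Z$ have two neighbors $x\ne x'$ in $W$ with $|K_{xx'}|>2d^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $S$. Reveal the edges meeting $S$, which determines $Z$ and $W$, and then the edges inside $W$. We may assume that $|Z|\le3dk$ and that \eqref{eq:K} holds, since otherwise $S$ is not admissible. The edges between $Z$ and $W$ are still independent, each with probability $p$. For now fix $\mu\in\mu_0+n^{-1}\mathbb Z$ and a vector $u$ with entries in $d^{-4}\mathbb Z$.

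If $S$ is admissible, then $\|h\|^2\le12d^3k$. Hence for each $J\subseteq W$, the vector $K(h\one_J)$ has at most $768d^7k\le d^8k$ entries exceeding $1/8$ in modulus. Apply Lemma~\ref{lem:decouple}, with $\xi_x$ indicating that $x$ has a neighbor in $Z$, and with
\[\rho=3d^2k/n,\qquad\tau=1/4,\qquad L=d^8k,\qquad j=dk/40.\]
The probability that $S$ is admissible and at least $dk/10$ such vertices have $|\sum_{y\ne x}K_{xy}h_y|>1/4$ is at most $(120ed^9k/n)^{dk/40}\le d^{-24dk}$.

Next, $\sum_{x,x'}K_{xx'}^2\le d^4n$, so at most $d^8n$ pairs have $|K_{xx'}|>d^{-2}$. Each $z\in Z$ is adjacent to both ends of such a pair with probability at most $d^{10}/n$, independently over $z$. The probability that this happens to at least $dk/40$ vertices is at most $(120ed^{10}/n)^{dk/40}\le d^{-24dk}$.

There are at most $d^{dk}$ choices each for $S$ and $\mu$, and at most $(2d^4+1)^{3dk}\le d^{13dk}$ choices for $u$. So with high probability neither bad event occurs for any choice.

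Now round an arbitrary pair $(\mu,u)$ to these grids. This changes $K$ by at most $d^2/n\le d^{-2}$ in norm, which proves (b). It changes $h$ by at most $\sqrt{12kd^{-5}}$ in norm. Removing the diagonal of a matrix at most doubles its norm, so the vector $(\sum_{y\ne x}K_{xy}h_y)_x$ changes by at most $\sqrt{48k/d}+o(1)\le\sqrt k/4$. At most $k$ of its entries change by more than $1/4$. Since $dk/10+k\le dk/8$, this proves (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Assume the conclusions of Lemmas~\ref{lem:sparse}, \ref{lem:hubs}, and~\ref{lem:noise}, with $\epsilon$ from Lemma~\ref{lem:hubs}. Let $\mu=-\lambda$, and let $S_1$ consist of $k$ vertices where $|f|$ is largest. Scale $f$ so that $\min_{S_1}|f|=1$. Fewer than $k$ vertices have degree above $(1+\epsilon)d$, so there is a set $S\supseteq S_1$ of size $2k$ containing all of them. This set is admissible, and $|f|\le1$ outside it.

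\paragraph{Most branches are disjoint.} Call $z\in Z$ \emph{free} if its only neighbor in $S\cup Z$ is a single vertex of $S_1$, and no neighbor of $z$ in $W$ has a second neighbor in $Z$. Let $X$ be the set of vertices of $W$ with at least two neighbors in $Z$, and put
\[\Sigma=\big(e(S,Z)-|Z|\big)+e(Z)+\big(e(Z,X)-|X|\big).\]
The set $S\cup Z\cup X$ has $O(d^2k)$ vertices and spans at least $\Sigma+|Z|+|X|$ edges. Lemma~\ref{lem:sparse}(i) gives $\Sigma\le1.01|S|+0.01(|Z|+|X|)$. Since $|X|\le\Sigma$, it follows that $\Sigma\le dk/30$.

By Lemma~\ref{lem:sparse}, $e(S_1,Z)\ge0.99dk-5k$. The number of these edges that end at a vertex with at least two neighbors in $S$ is at most $2(e(S,Z)-|Z|)$. The remaining edges have distinct endpoints in $Z$. At most $2e(Z)$ of these endpoints have a neighbor in $Z$, and at most $e(Z,X)\le2(e(Z,X)-|X|)$ have a neighbor in $X$. Thus at least $0.99dk-5k-2\Sigma\ge0.9dk$ vertices are free.

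\paragraph{Most free vertices are singletons.} Put $h=A_{WZ}f_Z$. The eigenvalue equation on $W$ reads $f_W=-Rh$. By \eqref{eq:K},
\[f(x)=-R_{xx}h_x+\mu^{-2}r_x,\qquad r_x=\sum_{y\ne x}K_{xy}h_y.\]
Discard the free vertices that are exceptional in Lemma~\ref{lem:noise}(b), or that are adjacent to an exceptional vertex of Lemma~\ref{lem:noise}(a). Each vertex of the latter kind removes at most one free vertex, so at least $3dk/4$ remain.

Let $z$ be one of them, let $y$ be its neighbor in $S_1$, and let $x,x'$ range over its at most $2d$ neighbors in $W$. Then
\begin{equation}\label{eq:child}
f(x)=-R_{xx}f(z)+\mu^{-2}r_x,\qquad|r_x|\le1/2.
\end{equation}
Substituting into the eigenvalue equation at $z$ gives
\begin{equation}\label{eq:parent}
-\Big(\mu-\sum_xR_{xx}\Big)f(z)=f(y)+\mu^{-2}\sum_xr_x.
\end{equation}
The last term has modulus at most $d/\mu^2\le1/4$.

Taking the Schur complement at $z$ in \eqref{eq:gap}, restricted to $W\cup\{z\}$, gives $\mu-\sum_{x,x'}R_{xx'}\ge\beta\mu$. The terms with $x\ne x'$ contribute at most $8/\mu^2$ in modulus. Also $R_{xx}\ge1/(A_W+\mu)_{xx}=1/\mu$, by positive definiteness. So the parenthesis in \eqref{eq:parent} lies in $(0,\mu]$.

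As $|f(y)|\ge1$, we conclude that $f(z)f(y)<0$ and $|f(z)|\ge3/(4\mu)$. The first term in \eqref{eq:child} therefore has modulus at least $3/(4\mu^2)$ and dominates the second. Hence $f(x)f(z)<0$ for every $x$, and $z$ is a singleton nodal domain.
\end{proof}

\section{Small support implies a small eigenvalue}\label{sec:small}
Let $D$ be the largest integer with $D!\le n$, so that $D\sim\log n/\log\log n$. The edge decomposition below is of the kind used by Krivelevich and Sudakov \cite{KS}.

\begin{lemma}\label{lem:small}
With high probability, every eigenvector with eigenvalue $\lambda\ne0$ and fewer than $k$ nonzero entries is a sum of eigenvectors supported on at most $6\log n/d$ vertices each. Furthermore,
\[\lambda^2\le13\log n/d\qquad\text{and}\qquad|\lambda|\le\sqrt D-2.\]
\end{lemma}
\begin{proof}
Assume Lemma~\ref{lem:sparse}. Let $U$ be the support of $f$, and let $F$ be the graph formed by the edges meeting $U$. It has at most $3dk$ vertices. The restriction of $f$ to any component of $F$ is an eigenvector of both $G$ and $F$ with eigenvalue $\lambda$. We may therefore assume that $F$ is connected, with $t$ vertices.

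By the eigenvalue equation, each vertex of $F$ outside $U$ has at least two neighbors in $U$. So $2(t-|U|)\le1.01t$, and $|U|\ge t/3$. Thus $G$ contains a tree on $t$ vertices, together with a specified subset of at least $t/3$ of them that has no neighbor outside the tree. The expected number of these configurations is at most
\begin{equation}\label{eq:trees}
\binom ntt^{t-2}p^{t-1}2^t(1-p)^{t(n-t)/3}\le nt^{-2}e^{-dt/5}.
\end{equation}
Summing shows that with high probability $t\le6\log n/d$. Consequently $\lambda^2\le2|E(F)|\le13\log n/d$.

If $F$ has a vertex of degree at least $j$, then so does one of its spanning trees. By the Pr\"ufer code, such trees form a fraction at most $t/(j-1)!$ of all trees on $t$ vertices. By \eqref{eq:trees}, the probability that this happens for some $F$ is at most $2ne^{-dj/5}/(j-1)!$. For $j=\lceil D-D/\log D\rceil$ we have $n<(D+1)!\le(j-1)!\,e^{2D}$, so the probability tends to zero. We may thus assume that all degrees in $F$ are below $D-D/\log D$.

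Call a vertex \emph{heavy} if its degree in $F$ is at least $D^{2/3}$, and \emph{light} otherwise. Since $t\le D^{1.1}$, there are at most $\sqrt D$ heavy vertices. By Lemma~\ref{lem:sparse}(i), at most $2\sqrt D$ light vertices have two or more heavy neighbors. Split the edges of $F$ into three graphs.
\begin{itemize}
\item The edges spanned by these at most $3\sqrt D$ vertices number $O(\sqrt D)$, so their adjacency matrix has norm $O(D^{1/4})$.
\item The other edges at heavy vertices form disjoint stars, of norm at most $\sqrt{D-D/\log D}$.
\item The remaining edges join light vertices. Every subgraph has a vertex of degree at most two, so these edges can be oriented with outdegrees at most two. The oriented adjacency matrix has norm at most $\sqrt{2D^{2/3}}$, so this part has norm $O(D^{1/3})$.
\end{itemize}
Altogether $|\lambda|\le\sqrt D-\sqrt D/(2\log D)+O(D^{1/3})\le\sqrt D-2$.
\end{proof}

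\section{Many nodal domains in Erd\H{o}s--R\'enyi graphs}\label{sec:many}
\begin{proof}[Proof of Theorem~\ref{thm:many}]
Combine Proposition~\ref{prop:large} with Lemma~\ref{lem:small}. When $d\ge2\sqrt{\log n}$ we have $\lambda^2>4d\ge16\log n/d$, which excludes small support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
One vertex from each positive nodal domain forms an independent set, and likewise for the negative domains. A first moment bound shows that with high probability the independence number is at most $2n\log d/d$. This proves the upper bound.

For the lower bound, suppose a vertex has at least $m$ neighbors, where $m\le\log^2n$. Take the test vector equal to $1$ at that vertex and to $-m^{-1/2}$ at $m$ of its neighbors. By Lemma~\ref{lem:sparse}(i),
\begin{equation}\label{eq:star}
\lambda_{\min}\le-\sqrt m+1.01.
\end{equation}
To find such a vertex, split $V$ into two halves. The numbers of neighbors that the vertices of the first half have in the second are independent $\mathrm{Bin}(\lfloor n/2\rfloor,p)$ variables.

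If $d\le2\sqrt{\log n}$, each of these equals $D$ with probability at least $(d/2)^De^{-d}/(2D!)\gg1/n$. So \eqref{eq:star} holds with $m=D$. Then $\lambda_{\min}\le-3\sqrt d$, and Lemma~\ref{lem:small} excludes small support. Proposition~\ref{prop:large} applies with $\alpha=1$.

If $2\sqrt{\log n}\le d\le\varepsilon_0\log n$ for a small absolute constant $\varepsilon_0$, each variable exceeds $10d$ with probability $e^{-O(d)}\ge n^{-1/2}$. Again $\lambda_{\min}\le-3\sqrt d$. Finally, if $\varepsilon_0\log n\le d\le(b_*-\varepsilon)\log n$, then by \cite[Section 2]{ADKb} there is an $\alpha(\varepsilon)>0$ with $\lambda_{\min}\le-(2+\alpha)\sqrt d$ with high probability. In these two ranges $d\to\infty$, and Theorem~\ref{thm:many} applies.
\end{proof}

\section{Gaussian tails in the bulk}\label{sec:tails}
From now on $d=b\log n$, and constants may depend on $b$ and $\alpha$. A \emph{bulk eigenvector} is a vector $f$ with $Hf=E_ff$, $E_f\in\mathcal I$, and $\|f\|^2=n$. Fix an $n^{-2}$-net $\mathcal I'\subset\mathcal I$ with at most $5n^2$ points.

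\begin{prop}\label{prop:tails}
There are $C>0$ and $\gamma\in(0,1/4]$ such that with high probability, for every bulk eigenvector $f$ and every $s>0$,
\[\#\{v:s\le|f(v)|<2s\}\le Cne^{-s^2/C}+2n^{1-\gamma}.\]
\end{prop}

A large level set would force a large response in the rest of the graph. The next lemma quantifies this.

\begin{lemma}\label{lem:ball}
There is a $c_1>0$, depending only on $c_0$, with the following property. Fix $Z\subset V$ with $|Z|=k$, put $W=V\setminus Z$, and let $n^{-1/2}\le\eta\le pk$. Let $Q$ be a fixed symmetric matrix on $W$ with $\|Q\|\le1$ and $(Q^2)_{xx}\ge c_0\eta$ for at least $c_0n$ indices. If $u\in\mathbb R^Z$ and $1\le|u_v|\le2$ for all $v$, then
\[\Pr\big(\|QA_{WZ}u\|^2\le c_1dk\eta\big)\le2e^{-c_1\eta n}.\]
\end{lemma}
\begin{proof}
Let $t=1/(pk)$, and let $g$ be a standard Gaussian vector on $W$. Since $|1-p+pe^{i\phi}|\le\exp(-p\sin^2(\phi/2))$,
\[\E e^{-t\|QA_{WZ}u\|^2/2}=\E_g\E e^{i\sqrt t\langle Qg,A_{WZ}u\rangle}\le\E_ge^{-\Phi(g)^2},\]
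where
\[\Phi(g)^2=p\sum_{x\in W}\sum_{v\in Z}\sin^2\big(\sqrt t\,u_v(Qg)_x/2\big).\]
The function $\Phi\ge0$ is $1$-Lipschitz, because $pt\sum_vu_v^2/4\le1$. A centered Gaussian $Y$ satisfies $\E\sin^2(Y/2)=(1-e^{-\E Y^2/2})/2$. As $t\eta\le1$, this gives $\E\Phi^2\ge c_0^2\eta n/8$. Since $\operatorname{Var}\Phi\le1$, we get $\E\Phi\ge c_0\sqrt{\eta n}/3$. Gaussian concentration now yields $\E e^{-\Phi^2}\le2e^{-c_0^2\eta n/72}$. Markov's inequality proves the lemma with $c_1=c_0^2/108$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
Put $C_1=4/c_1$ and $\gamma=\min(1/4,b/C_1)$, and let $\delta_0$ be a small constant. Consider an integer $k$ with $\delta=k/n\in[n^{-\gamma},\delta_0]$, and set $\eta=C_1\delta\log(1/\delta)$. Then $\delta\le c_0\eta$ and $\eta\le\min(1,pk)$. For $|Z|=k$, $W=V\setminus Z$, and $E\in\mathcal I'$, define
\[Q=\eta\big((H_W-E)^2+\eta^2\big)^{-1/2},\qquad\text{so that}\qquad Q^2=\eta\im\Gamma^W(E+i\eta).\]
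This matrix is independent of $A_{WZ}$. It meets the hypotheses of Lemma~\ref{lem:ball} whenever \eqref{eq:minor} holds.

Partition $\{u:1\le|u_v|\le2\text{ for all }v\}$ into at most $5k(3/\delta)^k$ cells, in each of which the coordinates vary by at most $\delta$ and their sum varies by at most $1$. Choose a representative of each cell. There are at most $\delta^{-3k}$ choices of $Z$, $E$, and a representative, and Lemma~\ref{lem:ball} gives failure probability $2\delta^{4k}$ for each. The total over all $k$ is $o(1)$.

On the event of Theorem~\ref{thm:local}, two vectors in one cell satisfy
\[\|A_{WZ}(u-u')\|\le C_0\delta\sqrt{dk}+p\sqrt n\le\tfrac12\sqrt{c_1dk\eta}.\]
So with high probability, for all $k,Z,E$ as above and all $u$ with $1\le|u_v|\le2$,
\begin{equation}\label{eq:response}
\|QH_{WZ}u\|^2\ge c_1k\eta/4.
\end{equation}

Suppose the level set in the statement has size $m\ge2n^{1-\gamma}$. Let $Z$ be a subset of it of size $k=\min(m,\lfloor\delta_0n\rfloor)$. Take $u=f_Z/s$ and $|E-E_f|\le n^{-2}$. The eigenvalue equation gives $sH_{WZ}u=-(H_W-E_f)f_W$, and $\|Q(H_W-E_f)\|\le2\eta$. By \eqref{eq:response}, $s^2c_1k\eta/4\le4\eta^2n$. That is,
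\[s^2\le(16C_1/c_1)\log(1/\delta).\]
Since $m\le2\delta n/\delta_0$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:balance}
There are $a\in(0,1)$ and $C_2>0$ such that for each fixed $c\in(0,\gamma/2]$, with high probability every bulk eigenvector has:
\begin{enumerate}
\item[(i)] at most $n^{1-c}$ entries of modulus greater than $C_2\sqrt{c\log n}$;
\item[(ii)] at least $an$ entries that are $\ge2a$, and at least $an$ entries that are $\le-2a$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), sum Proposition~\ref{prop:tails} over $O(\log n)$ dyadic levels.

For (ii), use $f(x)^2\le n\eta\im\Gamma_{xx}(E_f+i\eta)$ with $\eta=n^{-1+\gamma/4}$. This gives $\|f\|_\infty^2\le C_0n^{\gamma/4}$, and another dyadic summation yields $\sum_xf(x)^4=O(n)$. By H\"older's inequality, $\sum_x|f(x)|=\Omega(n)$. On the other hand,
\[(E_f\sqrt d-d)\langle\one,f\rangle=\langle(A-p\one\one^\top)\one,f\rangle,\]
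so $|\langle\one,f\rangle|=O(n/\sqrt d)$. The positive and negative parts of $f$ therefore both have sum $\Omega(n)$. The Paley--Zygmund inequality completes the proof.
\end{proof}

\section{Gaussian tails imply few nodal domains}\label{sec:few}
\begin{prop}\label{prop:few}
There is a $c>0$ such that with high probability, every bulk eigenvector has fewer than $6\lceil n^{1-c}\rceil$ nodal domains.
\end{prop}
\begin{proof}
We choose a constant $\theta>0$ small in terms of $a,c_0,C_0$, and then $c\le\min(\gamma/2,\theta b/8)$ small in terms of $\theta$. Put
\[k=\lceil n^{1-c}\rceil,\quad\delta=k/n,\quad M=dk,\quad\eta=\theta M/n,\quad s_0=C_2\sqrt{c\log n}.\]
Let $\mathcal G$ be the event that Lemma~\ref{lem:sparse}(i), Theorem~\ref{thm:local}, and Corollaries~\ref{cor:minor} and~\ref{cor:balance} hold.

\paragraph{Reduction to a fixed set.} Suppose that $\mathcal G$ holds and that $f$ has at least $6k$ nodal domains. Changing its sign if needed, at least $3k$ of them are positive. At most $d^{200}$ have more than $n/d^{200}$ vertices. By Lemma~\ref{lem:sparse}(i), each of the others contains a vertex with at most two positive neighbors.

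By Corollary~\ref{cor:balance}(i) we can select a set $Z$ of $k$ such vertices on which $0<f\le s_0$. Write $W=V\setminus Z$, and let $X$ be the set of vertices of $W$ adjacent to $Z$. Then
\begin{equation}\label{eq:fewpositive}
\#\{x\in X:f(x)>0\}\le2k.
\end{equation}
Choose $E\in\mathcal I'$ within $n^{-2}$ of $E_f$, and $u\in(\delta^2\mathbb Z\cap[0,s_0])^Z$ with $\|u-f_Z\|_\infty\le\delta^2$. The number of triples $(Z,E,u)$ is at most
\[\delta^{-4k}\le e^{4cM/b}\le e^{\theta M/2}.\]
It suffices to fix a triple and show that the probability that $\mathcal G$ holds and such an $f$ exists is at most $3e^{-\theta M}$.

Condition on the edges inside $W$. We may assume \eqref{eq:minor} at $E+i\eta$. The indicators $\xi_x$ of the events $x\in X$ are independent, with a common mean $\rho$ satisfying $M/2\le\rho n\le M$.

\paragraph{Separating nearby eigenvalues.} Let $P$ be the projection onto the span $\calN$ of the eigenvectors of $H_W$ with eigenvalues in $[E-\eta,E+\eta]$. Let $T$ equal $(H_W-E)^{-1}$ on $\calN^\perp$ and zero on $\calN$. Comparing the corresponding scalar functions gives
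\[P\preceq2\eta\im\Gamma^W,\qquad T^2\preceq\frac2\eta\im\Gamma^W,\qquad\pm(T-\operatorname{Re}\Gamma^W)\preceq\im\Gamma^W.\]
In particular $\dim\calN\le2\theta M/c_0$.

Put $\Lambda=1/(c_0\theta)$ and $W_0=\{x\in W:|\Gamma^W_{xx}|\le\Lambda\}$. Then $|W\setminus W_0|\le\theta n$. For $y\in W_0$ we have $|T_{yy}|\le2\Lambda$ and $\sum_xT_{xy}^2\le2\Lambda/\eta$.

Let $h=-H_{WZ}u$. On $\mathcal G$ we have $\|H_{WZ}\|\le C_0+\sqrt{d\delta}\le2C_0$, so $\|h\|^2\le4C_0^2C_2^2(c/b)M$. For small enough $c$ it follows that
\begin{equation}\label{eq:variance}
\sum_{x\in W}\sum_{y\in W_0}T_{xy}^2h_y^2\le\theta^3n,\qquad\sum_{y\in W_0}T_{yy}^2h_y^2\le\theta M.
\end{equation}
The eigenvalue equation gives $\|(H_W-E)f_W-h\|\le n^{-3/2}+2C_0\delta^2\sqrt k$. Since $\|T\|\le1/\eta\le1/\delta$,
\begin{equation}\label{eq:split}
f_W=Pf_W+Th+r,\qquad\|r\|^2\le k.
\end{equation}

For $x\in W_0$, set $V_x=\sum_{y\in W_0\setminus\{x\}}T_{xy}^2h_y^2$. Apply Lemma~\ref{lem:decouple} on $W_0$ to the kernel $T_{xy}^2$ and the variables $h_y^2$, with $\tau=\theta$, $L=2\theta^2n$, and $j=\theta M$. By \eqref{eq:variance}, $\mathcal G$ implies the event $\mathcal E$ of that lemma. So outside an event of probability $(2e\theta)^{\theta M}\le e^{-\theta M}$, on $\mathcal G$ we have
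\begin{equation}\label{eq:quiet}
\#\{x\in X\cap W_0:V_x>\theta\}\le4\theta M.
\end{equation}

\paragraph{Predicting $f$ from half of the edges.} For $J\subseteq W_0$, define
\[w_J=T\big(h\one_{W_0\setminus J}-h\one_J\big),\qquad F_J=Th+w_J=T\big(h\one_{W\setminus W_0}+2h\one_{W_0\setminus J}\big).\]
The vector $F_J$ does not depend on the edges between $Z$ and $J$. Let $\mathcal B_J$ be the event that for some $g\in\calN$, the set $U=\{x\in J:g(x)+F_J(x)>a\}$ satisfies
\[\rho|U|-|U\cap X|\ge(a/8)\rho n.\]
Condition on the edges between $Z$ and $W\setminus J$, and apply Lemma~\ref{lem:vc}. For small $\theta$ we obtain
\[\Pr(\mathcal B_J)\le(2^{13}/a^2)^{2\theta M/c_0}e^{-a^2M/2^{11}}\le e^{-\theta M}.\]
By Markov's inequality, the probability that $\mathcal B_J$ holds for at least half of all sets $J$ is at most $2e^{-\theta M}$. It remains to show that this happens whenever $\mathcal G$ and \eqref{eq:quiet} hold and $f$ exists.

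\paragraph{The prediction has too many positive entries.} Fix the graph and $f$, choose $J$ uniformly, and take $g=Pf_W$. By \eqref{eq:split},
\[U=\{x\in J:f(x)+w_J(x)-r(x)>a\}.\]
The vector $w_J$ is a sum with independent random signs. Thus it has mean zero, $\E_J\|w_J\|^2\le\theta^3n$, and $\E_Jw_J(x)^2=V_x+T_{xx}^2h_x^2$ for $x\in W_0$.

By Corollary~\ref{cor:balance}(ii), at least $an-\theta n-k\ge0.9an$ vertices of $W_0$ have $f\ge2a$. With probability $1-o(1)$, at least $0.4an$ of them lie in $J$. Such a vertex belongs to $U$ unless $|w_J-r|\ge a$ there. With probability at least $0.9$, the number of exceptions is at most $10(\theta^3n+k)/a^2\le0.1an$. On these events,
\begin{equation}\label{eq:Ularge}
|U|\ge an/4.
\end{equation}

On the other hand, a vertex $x\in U\cap X$ has $f(x)>0$, or has $V_x>\theta$, or has both $V_x\le\theta$ and $|w_J(x)-r(x)|>a$. The first two kinds are counted by \eqref{eq:fewpositive} and \eqref{eq:quiet}. Since $|X|\le C_0M$, the expected number of the third kind is at most $(\theta C_0M+\theta M+k)/a^2$. Recall that $k=o(M)$. With probability at least $0.9$,
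\[|U\cap X|\le2k+4\theta M+\frac{10(\theta C_0M+\theta M+k)}{a^2}\le\frac{aM}{16}\le\frac a8\rho n.\]
Together with \eqref{eq:Ularge}, this shows that $\mathcal B_J$ holds for more than half of all $J$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Proposition~\ref{prop:few} covers bulk eigenvectors, after decreasing $c$. Suppose instead that $\lambda\ge(2+\alpha)\sqrt d$, and let $Y$ be a nodal domain, say a positive one. Its outside neighbors have $f\le0$, so $A_Yf_Y\ge\lambda f_Y$ entrywise and $\|A_Y\|\ge\lambda$.

If $Y$ contains no vertex of degree above $(1+\epsilon)d$, then Lemma~\ref{lem:hubs} gives $\lambda\le(2+\alpha/4)\sqrt d+p|Y|$. Hence $|Y|\ge\alpha n/(2\sqrt d)$, and there are only $O(\sqrt d)$ such domains. By the Chernoff and Markov inequalities, with high probability only $n^{1-\Omega(1)}$ vertices have degree above $(1+\epsilon)d$. This bounds the number of the other domains.
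\end{proof}

\begin{thebibliography}{BCHHK26}
\bibitem[AB11]{AB} S.~Arora and A.~Bhaskara. Eigenvectors of random graphs: delocalization and nodal domains. Preprint, 2011.
\bibitem[ADK21a]{ADKa} J.~Alt, R.~Ducatez, and A.~Knowles. Delocalization transition for critical Erd\H{o}s--R\'enyi graphs. \emph{Comm. Math. Phys.}, 388:507--579, 2021.
\bibitem[ADK21b]{ADKb} J.~Alt, R.~Ducatez, and A.~Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.}, 49:1347--1401, 2021.
\bibitem[ADK22]{ADKc} J.~Alt, R.~Ducatez, and A.~Knowles. The completely delocalized region of the Erd\H{o}s--R\'enyi graph. \emph{Electron. Commun. Probab.}, 27, Paper 10, 2022.
\bibitem[ADK23]{ADKd} J.~Alt, R.~Ducatez, and A.~Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.}, 51, 2023.
\bibitem[ADK24]{ADKe} J.~Alt, R.~Ducatez, and A.~Knowles. Localized phase for the Erd\H{o}s--R\'enyi graph. \emph{Comm. Math. Phys.}, 405, 2024.
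\bibitem[BBK20]{BBK} F.~Benaych-Georges, C.~Bordenave, and A.~Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56:2141--2161, 2020.
\bibitem[BCHHK26]{BCHHK} P.~Bourgade, G.~Cipolloni, J.~Henheik, J.~Huang, and A.~Knowles. Bulk universality for Erd\H{o}s--R\'enyi graphs with diverging mean degree. arXiv:2612.28928, 2026.
\bibitem[BGS02]{BGS} G.~Blum, S.~Gnutzmann, and U.~Smilansky. Nodal domains statistics: a criterion for quantum chaos. \emph{Phys. Rev. Lett.}, 88:114101, 2002.
\bibitem[BT87]{BT} J.~Bourgain and L.~Tzafriri. Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. \emph{Israel J. Math.}, 57:137--224, 1987.
\bibitem[DLL11]{DLL} Y.~Dekel, J.~R. Lee, and N.~Linial. Eigenvectors of random graphs: nodal domains. \emph{Random Structures Algorithms}, 39:39--58, 2011.
\bibitem[GMMS21]{GMMS} S.~Ganguly, T.~McKenzie, S.~Mohanty, and N.~Srivastava. Many nodal domains in random regular graphs. arXiv:2109.11532, 2021.
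\bibitem[HK26]{HK} J.~Henheik and A.~Knowles. Bernoulli flow for Erd\H{o}s--R\'enyi graphs. arXiv:2609.15566, 2026.
\bibitem[HM23]{HM} E.~Hiesmayr and T.~McKenzie. The spectral edge of constant degree Erd\H{o}s--R\'enyi graphs. arXiv:2309.11007, 2023.
\bibitem[HR20]{HR} H.~Huang and M.~Rudelson. Size of nodal domains of the eigenvectors of a $G(n,p)$ graph. \emph{Random Structures Algorithms}, 57:393--438, 2020.
\bibitem[KS03]{KS} M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.}, 12:61--72, 2003.
\bibitem[RV16]{RV} M.~Rudelson and R.~Vershynin. No-gaps delocalization for general random matrices. \emph{Geom. Funct. Anal.}, 26:1716--1776, 2016.
\bibitem[VC71]{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.
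\bibitem[WD81]{WD} R.~S. Wenocur and R.~M. Dudley. Some special Vapnik--Chervonenkis classes. \emph{Discrete Math.}, 33:313--318, 1981.
\end{thebibliography}
\end{document}
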